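\documentclass[amsmath,amssymb,nofootinbib,twocolumn]{revtex4}
\usepackage{bm}

\begin{document}
\title{Single-loop topological sensing of superfluid rotation\\ at the optimal photon cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a passive optical dimer can read the signed winding number of a ring-trapped Bose-Einstein condensate in a single run. A phase kick launches a density grating, and the superflow carries it around the ring, permuting the optical supermodes once per quantum of circulation. The resulting integer invariant equals the winding number and replaces the one-bit comparator of exceptional-point sensing. Driving two polarizations with opposite orbital angular momenta cancels the mean optical lattice identically. This leads to a joint bound on error and disturbance for the many-body Hamiltonian, without linearization, mode truncation, or a static approximation. For an ideal condensate of $N$ atoms, one of $M$ winding numbers is identified and every atom is returned to its initial orbital, except with probability $O[\ln(MN)/N]$. The same error bound holds with bounded interactions of mean-field strength. We also prove that any protocol based on a lossy cavity needs a photon dose of order $N^{-2}$, whatever gain, squeezing, or feedback it uses. For the ideal condensate in a broad cavity, our scheme attains this limit up to a constant.
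\end{abstract}

\maketitle

\section{Introduction}
The winding number $L_p$ of a persistent current is the basic state variable of a ring-trapped Bose-Einstein condensate (BEC). It is usually measured by releasing the atoms from the trap \cite{Moulder,Eckel}. A gentler method follows the precession of a standing sound wave \cite{Marti,Doppler}, and has distinguished $L_p=0,\pm1$ in a single image with a confidence of about $90$--$95\%$ \cite{Doppler}. On the theoretical side, cavities driven by light with orbital angular momentum (OAM) have been proposed for measuring $|L_p|$ in situ \cite{Kumar}, with extensions that recover the sign by rotating the lattice \cite{Pradhan} or reduce the noise by squeezing and backaction evasion \cite{Gupta}. These cavity proposals are assessed through noise spectra of linearized or mean-field models.

Ghosh, Daloi, and Bhattacharya \cite{GDB} recently made the readout digital. They couple the cavity containing the BEC to a second cavity with gain, and ask whether a loop in parameter space permutes the supermodes of this dimer. Each loop tests whether an exceptional point lies inside it, and is meant to compare $|L_p|$ with one threshold. Finding the integer therefore takes several loops, the sign is not available, and neither the error probability nor the disturbance is bounded. General limits on exceptional-point sensors have been studied for weak perturbations \cite{Lau,Wiersig,GB}. To our knowledge, neither a many-body guarantee for reading $L_p$ nor the least amount of light needed for it has been established.

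In this work, we shall obtain both. We will promote the permutation bit to an integer equal to $L_p$, bound the probability that this integer is misread or that the light alters the gas, and show that the photon cost is optimal up to a constant. The signal is the Doppler precession of Refs. \cite{Marti,Doppler}, and the condensate is restored by the temporal Talbot effect \cite{Deng}. What is new is the lattice-free dimer, the nonperturbative guarantee that it permits, and the matching converse. We will also find that the exceptional-point detuning of Ref. \cite{GDB} does not depend on $L_p$ once the kinetic energy of the condensate is accounted for.

The paper is arranged as follows. The model is introduced in Sec. (\ref{model}) and reduced to a driven dimer in Sec. (\ref{NH}). The invariant, the sensing cycle, and its failure probability are presented in Sec. (\ref{topo}). The lower bound on the photon dose is the subject of Sec. (\ref{dose}), and Sec. (\ref{conc}) concludes. The proofs are given in the appendices.

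\section{Theoretical model}\label{model}
Let $N$ bosons of mass $m$ move on a ring of radius $R_0$, with
\begin{equation}
H_{\rm ring}=\frac{\hbar\Omega}{2}\sum_j p_j^2+\sum_{i<j}v(\phi_i-\phi_j),
\end{equation}
where $p_j=-i\partial_{\phi_j}$, $\Omega=\hbar/(mR_0^2)$, and $v$ is an even pair potential, which may be a contact interaction. A persistent current is the state obtained by applying $\mathcal{G}^{L_p}$, with $\mathcal{G}=\exp(i\sum_j\phi_j)$, to a gas at rest. The density operator at rest is assumed invariant under rotations and under $\phi\to-\phi$. It may be thermal, in which case we work with a purification. The unknown integer obeys $|L_p|\le L_{\max}$ and takes $M=2L_{\max}+1$ values.

The ring sits in one passive cavity. Our dimer is the degenerate pair of Laguerre-Gaussian modes with OAM $\pm\ell\hbar$, taken in each of two polarizations $\sigma=1,2$. Orthogonal polarizations do not interfere in the scalar light shift, as also used in Ref. \cite{Yadav}. With $\mathbf{a}_\sigma=(a_{+\sigma},a_{-\sigma})^T$, the light shift of one polarization is $\frac{\hbar U_0}{2}|a_{+\sigma}e^{i\ell\phi}+a_{-\sigma}e^{-i\ell\phi}|^2$. This reduces to the lattice $\hbar U_0\cos^2(\ell\phi)a^\dagger a$ of Ref. \cite{GDB} when only the symmetric mode is occupied. Its uniform part is absorbed into the cavity frequency.

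We drive the modes $(+,1)$ and $(-,2)$ equally and on resonance, so that
\begin{eqnarray}
\frac{H}{\hbar}&=&\frac{H_{\rm ring}}{\hbar}+\frac{U_0}{2}\sum_\sigma\mathbf{a}_\sigma^\dagger\mathcal{B}\,\mathbf{a}_\sigma \nonumber\\
&&+\frac{i\gamma_0\alpha_0}{2}\chi(t)\big(a_{+1}^\dagger+a_{-2}^\dagger-{\rm h.c.}\big), \label{H}\\
\mathcal{B}&=&\begin{pmatrix}0&\rho^\dagger\\ \rho&0\end{pmatrix},\qquad \rho=\sum_je^{2i\ell\phi_j}. \nonumber
\end{eqnarray}
Each mode starts empty and decays into vacuum at the rate $\gamma_0$. A fraction $\eta$ of the emitted light is detected. We take $U_0,\alpha_0>0$, and $\chi(t)$ equals one for $0\le t\le T$ and zero otherwise. The atomic scales are
\begin{equation}
\nu=2\ell\Omega,\qquad \omega_r=\ell\nu,\qquad T=2\pi/\nu,
\end{equation}
namely the Doppler shift per quantum of circulation, the recoil frequency, and the duration of a run. At $t=0$, a short pulse of a far-detuned lattice applies the kick
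\begin{equation}
\mathcal{U}_\beta=\exp\Big(i\beta\sum_j\cos2\ell\phi_j\Big),\qquad \beta>0,
\end{equation}
which is treated as instantaneous. Spontaneous emission is omitted from the model and estimated in Sec. (\ref{dose}).

The cost of a measurement is its photon dose $\int\langle\hat n\rangle dt$, where $\hat n$ is the total intracavity photon number. For the Hamiltonian (\ref{H}), the dose is at most $\mathcal{Q}=2\alpha_0^2T$ (see Appendix (\ref{appB})). It is convenient to introduce
\begin{equation}
\mathcal{N}=\frac{U_0^2N^2\mathcal{Q}}{\gamma_0},\qquad \mu=\frac{U_0N}{\gamma_0},
\end{equation}
and the norm $\|g\|^2=T^{-1}\int_0^T|g|^2dt$.

\section{Non-Hermitian description}\label{NH}
\subsection{Galilean constraint}
Consider first the kicked gas without cavity light. For any interaction, temperature, and kick strength, one has (see Appendix (\ref{appA}))
\begin{equation}
z(t)\equiv\frac{\langle\rho(t)\rangle}{N}=e^{iL_p\nu t}f(t).
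\label{z}
\end{equation}
The envelope $f$ is real and independent of $L_p$, with $f(0)=0$ and $\dot f(0)=\beta\omega_r$. The fluctuations are measured by
\begin{equation}
S=\max_t\frac{\langle\rho^\dagger\rho\rangle-|\langle\rho\rangle|^2}{N},
\end{equation}
where the maximum is taken over the run, including the ring-down of the cavity. This number is also independent of $L_p$. Both $f$ and $S$ can therefore be calibrated on a gas at rest.

The same symmetry constrains the exceptional point of Ref. \cite{GDB}, which is located at the detuning $\bar\Delta_0=-(\omega_c+\omega_d)/2$. The sidemode frequencies used there are $\omega_{c,d}=\Omega(L_p\pm2\ell)^2/2$. However, the sidemode operators transfer an atom between the orbitals $L_p$ and $L_p\pm2\ell$, and so oscillate at the difference of the two kinetic energies:
\begin{equation}
\omega_{c,d}=\frac{\Omega}{2}\big[(L_p\pm2\ell)^2-L_p^2\big]=\omega_r\pm L_p\nu.
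\end{equation}
It follows that $\bar\Delta_0=-\omega_r$ for every $L_p$. Interactions do not change this conclusion, because a boost shifts the two sidemodes by opposite amounts. The only remaining dependence in the location given in Ref. \cite{GDB} is a term of about $3\times10^{-7}$ cavity linewidths in the critical coupling. Schemes that use $\omega_c-\omega_d$ are unaffected, and it is this difference that our invariant will count.

\subsection{Cancellation of the optical lattice}
Replacing $\rho$ by $Nz(t)$ gives the dimer matrix
\begin{equation}
\Lambda(t)=\frac{i\gamma_0}{2}I-\frac{U_0N}{2}\begin{pmatrix}0&z^*\\ z&0\end{pmatrix}.
\label{Lambda}
\end{equation}
Let the columns of a matrix $\mathcal{A}$ be the field amplitudes $\bm\alpha_1,\bm\alpha_2$ of the two polarizations. They obey $\dot{\mathcal{A}}=i\Lambda\mathcal{A}+\gamma_0\alpha_0\chi I/2$. Substitution shows that the solution with $\mathcal{A}(0)=0$ is
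\begin{equation}
\mathcal{A}=\alpha_0\begin{pmatrix}x&-i\mu\zeta^*\\ -i\mu\zeta&x^*\end{pmatrix},
\label{A}
\end{equation}
where $x(0)=\zeta(0)=0$ and
\begin{equation}
\dot x=-\frac{\gamma_0}{2}(x-\chi+\mu^2z^*\zeta),\quad \dot\zeta=-\frac{\gamma_0}{2}(\zeta-zx).
\label{xzeta}
\end{equation}
The form (\ref{A}) makes $\mathcal{A}\mathcal{A}^\dagger$ proportional to the identity. Since $\mathcal{B}$ is traceless, the potential that these fields exert on the atoms vanishes:
\begin{equation}
\sum_\sigma\bm\alpha_\sigma^\dagger\mathcal{B}\bm\alpha_\sigma={\rm tr}\big(\mathcal{B}\mathcal{A}\mathcal{A}^\dagger\big)=0.
\label{cancel}
\end{equation}
The two polarizations thus produce equal and opposite lattices, at all times and for all coupling strengths.

Only quantum fluctuations are left to disturb the gas. Let $|\Psi\rangle$ be the exact state of the atoms, the cavity, and the emitted light. Let $|\Psi_{\rm ref}\rangle$ be the product of the atomic state evolved without light and the coherent optical state determined by $\mathcal{A}$. We prove in Appendix (\ref{appB}) that, with a suitable global phase,
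\begin{equation}
\big\||\Psi\rangle-|\Psi_{\rm ref}\rangle\big\|^2\le\frac{\mathcal{N}S}{N}.
\label{decouple}
\end{equation}
No expansion in $U_0$, $\beta$, $v$, or $1/N$ enters this inequality.

\subsection{Signatures in the optical output}
In the reference state, the two undriven modes emit the detected amplitudes $-i\sqrt{\eta\mathcal{N}/2T}\,\zeta$ and $-i\sqrt{\eta\mathcal{N}/2T}\,\zeta^*$. After conversion to a common spatial mode and polarization, a balanced beam splitter separates ${\rm Re}\,\zeta$ from ${\rm Im}\,\zeta$. Homodyne detection of its two outputs gives the normalized record
\begin{equation}
dI=\zeta\,dt+\sqrt{\frac{T}{4\eta\mathcal{N}}}\,(d\xi_1+i\,d\xi_2),
\label{record}
\end{equation}
where $\xi_{1,2}$ are independent standard Wiener processes. The finite response of the cavity distorts the signal by at most (see Appendix (\ref{appC}))
\begin{equation}
\|\zeta-z\|\le\frac{2\|\dot z\|}{\gamma_0}+\frac{1}{\sqrt{\gamma_0T}}+\mu^2\|f\|.
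\label{distortion}
\end{equation}
This is small for a broad cavity, $\gamma_0\gg L_{\max}\nu,\omega_r$, with $\mu\ll1$. Resolved sidebands are not needed.

\section{Topological sensing}\label{topo}
\subsection{Topological charge}
By equation (\ref{z}), the supermodes of the matrix (\ref{Lambda}) are $(1,\pm e^{iL_p\nu t})^T/\sqrt2$. They are exchanged $|L_p|$ times in an interval $T/2$, in a direction set by the sign of $L_p$. The superflow itself drives the dimer around the loop, and a swap-or-no-swap test would retain only the parity of $L_p$.

The phase of $z$ cannot be counted directly, because $f$ passes through zero. We therefore choose a delay $0<s\le T/4$ and form
\begin{equation}
\mathfrak{D}(t)=z(t)^2-z(t+s)z(t-s),
\end{equation}
a complex version of the Teager-Kaiser operator \cite{Kaiser}. Equation (\ref{z}) gives $\mathfrak{D}=e^{2iL_p\nu t}\mathfrak{d}$, with the real function $\mathfrak{d}=f(t)^2-f(t+s)f(t-s)$. Whenever $\mathfrak{d}$ has no zero on $[s,s+T/2]$, the unit vector $\mathfrak{D}/|\mathfrak{D}|$ traces a closed loop of degree
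\begin{equation}
W=\frac{1}{2\pi}\int_s^{s+T/2}d\arg\mathfrak{D}=L_p.
\label{W}
\end{equation}
A continuous perturbation that is everywhere smaller than $|\mathfrak{D}|$ changes its phase by less than $\pi/2$. The integral then changes by less than $1/2$ and still rounds to $L_p$.

For the ideal condensate with $\beta=1$ and $s=\pi/(2\omega_r)$, one has $\mathfrak{d}>0.33$, and any continuous error in $z$ that stays below $0.12$ leaves the count intact (see Appendix (\ref{appD})). For a sinusoidal envelope $A\sin\omega t$, the function $\mathfrak{d}=A^2\sin^2\omega s$ is constant. An interaction-induced shift of the sound frequency therefore does not bias $W$.

\subsection{Topologically-robust sensing}
Following the phase of a noisy record point by point wastes photons. It is better to report the charge of the nearest noiseless record, as in the detection of orthogonal signals \cite{Proakis}. Let $\mathcal{F}$ be a set of $n_F$ nonzero, continuous, real trial envelopes. It may contain one calibrated envelope, or a grid covering an uncertain interaction strength. A cycle has three steps:

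\begin{enumerate}
\item \textbf{Kick:} Apply $\mathcal{U}_\beta$ and switch on the drive.

\item \textbf{Loop:} Acquire the record $I$ for the time $T$, with all control parameters held fixed. Then switch off the drive and, for an ideal gas, apply $\mathcal{U}_\beta^\dagger$.

\item \textbf{Decision:} Among the functions $g=e^{in\nu t}F(t)$ with $|n|\le L_{\max}$ and $F\in\mathcal{F}$, maximize
\begin{equation}
\frac1T{\rm Re}\int_0^Tg^*dI-\frac12\|g\|^2,
\label{score}
\end{equation}
and report the corresponding $n$.
\end{enumerate}

Records with different charges are separated by the gap
\begin{equation}
d=\min_{F,F'\in\mathcal{F}}\ \min_{0<|j|<M}\|F-e^{ij\nu t}F'\|.
\end{equation}
Taking the imaginary part shows that $d\ge\min_{F,j}\|F\sin j\nu t\|$. Each of these norms is positive and tends to $\|F\|/\sqrt2$ at large $j$. Hence $d$ has a positive lower bound independent of $M$, whatever the shapes of the envelopes.

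We can now state the main result. Suppose that $\|\zeta-e^{iL_p\nu t}F\|\le\delta<d/2$ for some $F\in\mathcal{F}$, so that $\delta$ covers both the cavity distortion and any calibration error. Call a run successful if it reports $L_p$ correctly and the gas passes a projective test for the state that it would have had without cavity light. Then, for every $L_p$, every $N$, and every pair interaction,
\begin{eqnarray}
P_{\rm fail}&\le&\Bigg(\sqrt{\epsilon}+\sqrt{\frac{\mathcal{N}S}{N}}\Bigg)^2,\label{main}\\
\epsilon&=&\frac{Mn_F}{2}\exp\Big[-\frac{\eta\mathcal{N}}{2}(d-2\delta)^2\Big].\label{eps}
\end{eqnarray}
The proof is given in Appendix (\ref{appC}). The first term is due to shot noise and the second to backaction. At a fixed shot-noise error, the backaction term decreases as $S/N$, because the signal is collective.

\subsection{Ideal and interacting condensates}
Let $v=0$, with all atoms initially in the orbital $L_p$. This is the regime of negligible interactions considered in Ref. \cite{GDB}. For $\beta=1$ and $\mathcal{F}=\{f\}$, Appendix (\ref{appD}) gives
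\begin{equation}
f=J_1(2\sin\omega_rt),\qquad S\le1,\qquad d>0.68.
\end{equation}
The tolerated distortion $d/2$ is about $70\%$ of the root-mean-square signal. Moreover, the second kick undoes the first exactly, for every $L_p$ and without feedback. Success then means that the integer is correct and that all $N$ atoms are back in their initial orbital. Choosing $\mathcal{N}=2\ln(MN)/[\eta(d-2\delta)^2]$, we obtain, at fixed $\eta$ and $d-2\delta$,
\begin{equation}
P_{\rm fail}=O\bigg(\frac{\ln(MN)}{N}\bigg).
\label{scaling}
\end{equation}

As an example, take $^{23}$Na with $R_0=10~\mu$m and $\ell=10$, as in Ref. \cite{GDB}, so that $T=11.4$ ms. Let $\gamma_0=2\pi\times2$ MHz, as in Ref. \cite{Pradhan}, and let $\mu=0.1$, $\eta=1/2$, and $L_{\max}=128$. The bound (\ref{distortion}) gives $\delta<0.015$. For $N=10^4$ and $\mathcal{N}=140$, the inequality (\ref{main}) gives $P_{\rm fail}<1.6\%$, with about $0.1$ photon in the cavity. For $N=10^5$ and $\mathcal{N}=160$, it gives $P_{\rm fail}<0.2\%$. In both cases one run selects among $257$ signed winding numbers.

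The scaling (\ref{scaling}) is not special to the ideal gas. Take the same initial state and $v=\hbar w/(N-1)$, with $w$ bounded but of arbitrary strength. We prove in Appendix (\ref{appE}) that $S$ is bounded uniformly in $N$, and that $f$ lies within $O(N^{-1/2})$ of a nonzero Hartree envelope. With this envelope as the trial function, equation (\ref{scaling}) holds for a sufficiently broad cavity and small $\mu$. Here success certifies the integer and the absence of optical disturbance, while the sound wave launched by the kick remains.

For $v=g\delta(\phi)$ and a weak kick, the zero-temperature Bogoliubov approximation gives $f=\beta(\omega_r/\omega_B)\sin\omega_Bt$ and $S=\omega_r/\omega_B$, where $\omega_B^2=\omega_r(\omega_r+gN/\pi\hbar)$. In that approximation the sound wave can be removed too. One waits for a time $t\ge T$ that is a multiple of $2\pi/\omega_B$ and applies the inverse kick, rotated by the now known angle $L_p\Omega t$. We do not claim this restoration beyond Bogoliubov theory.

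\section{Minimal photon dose}\label{dose}
Let us now ask whether a more elaborate apparatus could use less light. Suppose that the modes in contact with the atoms have an unmonitored loss into vacuum at the rate $\gamma_i$. Otherwise they may be coupled to anything, including a second cavity, a gain medium, sources of nonclassical light, and detectors with feedback. Arbitrary potentials may act on the atoms, conditioned on classical records. We require only that the apparatus starts in a state independent of $L_p$ and receives information from the atoms solely through the Bragg coupling in equation (\ref{H}). This class contains the exceptional-point dimer of Ref. \cite{GDB}.

Assume that the dose is at most $\mathcal{Q}$ for each $L_p$ and also when the Bragg coupling is absent. If each of the $M$ winding numbers is identified with probability at least $P_s\ge1/M$, then (see Appendix (\ref{appF}))
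\begin{equation}
\mathcal{Q}\ge\frac{2\gamma_i}{U_0^2N^2}\Big(\sqrt{P_s}-\frac{1}{\sqrt M}\Big)^2.
\label{converse}
\end{equation}
This holds even for protocols that destroy the condensate. It complements the bounds of Ref. \cite{Hope} on density measurements with classical light.

Our scheme belongs to this class, with $\gamma_i=(1-\eta)\gamma_0$ if the inefficiency is due to cavity loss. At fixed $0<\eta<1$ and a fixed failure probability, its homodyne version exceeds the bound (\ref{converse}) by a factor $O(\ln M)$. For the ideal condensate, even this factor can be removed. One counts the photons leaving the mode $(-,1)$ in the temporal modes $e^{in\nu t}$ and reports the midpoint of the two most populated values of $n$. For $\beta=1$ and $\|\zeta-z\|\le\delta<0.13$, the inequality (\ref{main}) then holds with (see Appendix (\ref{appD}))
\begin{equation}
\epsilon=2\exp\Big[-\frac{\eta\mathcal{N}}{2}(0.26-2\delta)^2\Big],
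\label{counting}
\end{equation}
which does not contain $M$. Consequently, for a fixed failure probability below $1/2$, large $N$, and a cavity for which the distortion (\ref{distortion}) is, say, below $0.1$, the least possible dose is
\begin{equation}
\mathcal{Q}_{\min}=\Theta\bigg(\frac{\gamma_i}{U_0^2N^2}\bigg),
\end{equation}
uniformly in $M\ge3$. Exceptional points, gain, and squeezing can improve only the constant. The counting receiver needs a frequency resolution $\nu$, which is $2\pi\times88$ Hz in our example, so homodyne detection is the more practical choice.

The dose also sets the spontaneous emission omitted from the model. For an atomic linewidth $\gamma_a$ and detuning $\Delta_a$, the expected number of events is approximately $NU_0\gamma_a\mathcal{Q}/(2|\Delta_a|)=\mathcal{N}/(2CN)$, where $C=U_0|\Delta_a|/(\gamma_0\gamma_a)$ is the single-atom cooperativity. It has the same $1/N$ scaling as the backaction, but dominates it when $C\ll1$.

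\section{Conclusions}\label{conc}
We have replaced a sequence of binary exceptional-point tests by one loop whose charge is the signed winding number. Galilean invariance fixes the charge, and the cancellation of the optical lattice gives a many-body bound on the error and the disturbance together. For an ideal condensate, the measurement restores the initial state with probability tending to one, at a photon dose that is optimal up to a constant. With bounded mean-field interactions, the readout has the same error scaling, at a dose within a logarithm of the limit. The analysis assumes a uniform one-dimensional ring, degenerate resonant modes, and short kicks. The sharp constant in the dose and the exact restoration of an interacting gas remain open.

\begin{widetext}
\appendix

\section{Galilean identity}\label{appA}
Let $\hat L=\sum_jp_j$, which commutes with $H_{\rm ring}$. Since $\mathcal{G}^{-1}p_j\mathcal{G}=p_j+1$,
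\begin{equation}
\mathcal{G}^{-L_p}H_{\rm ring}\mathcal{G}^{L_p}=H_{\rm ring}+\hbar\Omega L_p\hat L+{\rm const},\qquad e^{i\theta\hat L}\rho\,e^{-i\theta\hat L}=e^{2i\ell\theta}\rho.
\end{equation}
The operator $\mathcal{G}$ commutes with $\rho$ and with the kick. The Heisenberg operator $\rho(t)$ in the rotating gas is therefore unitarily equivalent to $e^{iL_p\nu t}\rho(t)$ in the gas at rest. This proves that $f$ and $S$ are independent of $L_p$. The reflection $\phi_j\to-\phi_j$ preserves $H_{\rm ring}$, the kick, and the state at rest, while sending $\rho$ to $\rho^\dagger$. Hence $f$ is real.

The kick does not change the density, so $f(0)=0$. The interaction commutes with $\rho$, so
\begin{equation}
\dot\rho=i\ell\Omega\sum_j\{p_j,e^{2i\ell\phi_j}\}.
\label{rhodot}
\end{equation}
The kick shifts $p_j$ by $-2\ell\beta\sin2\ell\phi_j$. Averaging in a rotationally invariant state gives $\dot f(0)=2\ell^2\Omega\beta=\beta\omega_r$.

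\section{Decoupling of the atoms and the light}\label{appB}
The Bragg coupling conserves $\hat n$. Both the exact mean photon number and $\bar n={\rm tr}(\mathcal{A}\mathcal{A}^\dagger)$ therefore satisfy
\begin{equation}
\dot n\le-\gamma_0n+\gamma_0\alpha_0\chi\sqrt{2n},\qquad n(0)=0.
\end{equation}
This implies $n\le2\alpha_0^2$, and in particular $|x|\le1$. Integrating and using the Cauchy-Schwarz inequality gives $\int n\,dt\le\alpha_0(2T\int n\,dt)^{1/2}$, that is, $\int n\,dt\le\mathcal{Q}$.

We now displace the cavity fields by $\bm\alpha_\sigma(t)$ and the emitted fields by the corresponding coherent amplitudes \cite{Mollow}. The equation for $\mathcal{A}$ removes the drive and the mean part of the linear coupling. The term without optical operators vanishes by equation (\ref{cancel}). Up to a scalar, the displaced Hamiltonian is
\begin{equation}
\frac{H'}{\hbar}=\frac{H_{\rm ring}}{\hbar}+\frac{U_0}{2}\sum_\sigma\Big(\mathbf{a}_\sigma^\dagger\mathcal{B}\,\mathbf{a}_\sigma+\mathbf{a}_\sigma^\dagger\,\delta\mathcal{B}\,\bm\alpha_\sigma+\bm\alpha_\sigma^\dagger\,\delta\mathcal{B}\,\mathbf{a}_\sigma\Big),
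\end{equation}
where $\delta\mathcal{B}$ is $\mathcal{B}$ with $\rho$ replaced by $\delta\rho=\rho-Nz$. The jump operators remain $\sqrt{\gamma_0}\,a_{\pm\sigma}$.

In this frame, the reference state is the output vacuum times $|\psi\rangle$, the product of the unprobed atomic state and the cavity vacuum. The component $|\varphi\rangle$ of the exact state with no emitted photon obeys
\begin{equation}
\frac{d|\varphi\rangle}{dt}=-\Big(\frac{iH'}{\hbar}+\frac{\gamma_0}{2}\hat n\Big)|\varphi\rangle,\qquad \gamma_0\int\langle\varphi|\hat n|\varphi\rangle dt=1-\langle\varphi|\varphi\rangle,
\end{equation}
and $\langle\Psi_{\rm ref}|\Psi\rangle=\langle\psi|\varphi\rangle$. Kicks act identically on both vectors and preserve this overlap. Every term with a creation operator on the left annihilates $\langle\psi|$, so
\begin{equation}
\frac{d}{dt}\langle\psi|\varphi\rangle=-\frac{iU_0}{2}\sum_\sigma\langle\psi|\bm\alpha_\sigma^\dagger\,\delta\mathcal{B}\,\mathbf{a}_\sigma|\varphi\rangle.
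\end{equation}
Because $\rho$ and $\rho^\dagger$ commute, $\delta\mathcal{B}^2=\delta\rho^\dagger\delta\rho\,I$. The modulus of the right side is thus at most $(U_0/2)\sqrt{\bar nNS\langle\varphi|\hat n|\varphi\rangle}$.

Put $E=1-{\rm Re}\langle\psi|\varphi\rangle$ at the final time. The positivity of the squared norm of $|\psi\rangle-|\varphi\rangle$ gives $1-\langle\varphi|\varphi\rangle\le2E$. A second use of the Cauchy-Schwarz inequality, now in time, yields
\begin{equation}
E\le\frac{U_0}{2}\sqrt{NS\mathcal{Q}}\,\sqrt{\frac{2E}{\gamma_0}},\qquad\text{and hence}\qquad 2E\le\frac{U_0^2NS\mathcal{Q}}{\gamma_0}=\frac{\mathcal{N}S}{N}.
\end{equation}
Since $2E$ is the squared distance between $|\Psi\rangle$ and $|\Psi_{\rm ref}\rangle$, this is the inequality (\ref{decouple}).

\section{Cavity distortion and failure probability}\label{appC}
On $[0,T]$, define $(\mathcal{K}g)(t)=\frac{\gamma_0}{2}\int_0^te^{-\gamma_0(t-t')/2}g(t')dt'$. Young's inequality gives $\|\mathcal{K}g\|\le\|g\|$. The equations (\ref{xzeta}) read
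\begin{equation}
\zeta=\mathcal{K}(zx),\qquad x-1=-e^{-\gamma_0t/2}-\mu^2\mathcal{K}(z^*\zeta).
\end{equation}
Since $|x|,|z|\le1$, we have $\|\zeta\|\le\|f\|$ and $\|x-1\|\le(\gamma_0T)^{-1/2}+\mu^2\|f\|$. Integration by parts with $z(0)=0$ gives $\mathcal{K}z-z=-(2/\gamma_0)\mathcal{K}\dot z$. The decomposition $\zeta-z=(\mathcal{K}z-z)+\mathcal{K}[z(x-1)]$ now proves the bound (\ref{distortion}).

Next, consider the decision in the reference state. Let $g_0=e^{iL_p\nu t}F$ be within $\delta$ of $\zeta$, and let $g$ be a candidate with the wrong charge, so that $D=\|g-g_0\|\ge d$. By equation (\ref{record}), the score (\ref{score}) of $g$ minus that of $g_0$ is Gaussian. Its mean is at most $D\delta-D^2/2$, and its variance is $D^2/(4\eta\mathcal{N})$. It is nonnegative with probability at most
\begin{equation}
\frac12\exp\Big[-2\eta\mathcal{N}\Big(\frac D2-\delta\Big)^2\Big]\le\frac12\exp\Big[-\frac{\eta\mathcal{N}}{2}(d-2\delta)^2\Big].
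\end{equation}
There are fewer than $Mn_F$ such candidates, which gives equation (\ref{eps}).

Finally, let $\Pi_{\rm fail}$ be the projector onto failure, with the optical measurement dilated to a projective one. In the reference state the atomic test is passed with certainty, so $\|\Pi_{\rm fail}|\Psi_{\rm ref}\rangle\|^2\le\epsilon$. The triangle inequality and the bound (\ref{decouple}) give $\|\Pi_{\rm fail}|\Psi\rangle\|\le\sqrt\epsilon+\sqrt{\mathcal{N}S/N}$, which is the result (\ref{main}). This last step applies to any receiver.

\section{The ideal condensate}\label{appD}
\subsection*{Signal and revival}
After the kick, each atom of the gas at rest has the amplitude $i^nJ_n(\beta)e^{-in^2\omega_rt}$ in the orbital $2\ell n$. Therefore
\begin{equation}
f(t)=2\sum_{n\ge0}J_n(\beta)J_{n+1}(\beta)\sin[(2n+1)\omega_rt]=J_1(2\beta\sin\omega_rt),
\label{bessel}
\end{equation}
where the last step is the Bessel addition theorem. The state is a product, so the variance of $\rho$ is $N(1-f^2)$ and $S\le1$.

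Free evolution for the time $T$ multiplies the orbital $p$ by $e^{-i\pi p^2/2\ell}$. Replacing $p$ by $p+2\ell$ changes this phase by $2\pi(p+\ell)$. The propagator thus commutes with $\rho$, and $\mathcal{U}_\beta^\dagger e^{-iH_{\rm ring}T/\hbar}\mathcal{U}_\beta=e^{-iH_{\rm ring}T/\hbar}$. The initial condensate is recovered up to a phase, for every $L_p$.

From here on, let $\beta=1$ and $\theta=\omega_rt$. For $s=\pi/(2\omega_r)$, one finds $\mathfrak{d}=J_1(2\sin\theta)^2+J_1(2\cos\theta)^2$. Since $J_1(y)/y$ decreases on $(0,2]$, we have $\mathfrak{d}\ge J_1(2)^2>0.33$. Also $|f|<0.582$, so an error of at most $0.12$ in $z$ changes $\mathfrak{D}$ by at most $4(0.582)(0.12)+2(0.12)^2<0.31$, as required in Sec. (\ref{topo}).

\subsection*{Gap}
With a bar denoting the average over $[0,T]$, we have $\|f-e^{ij\nu t}f\|^2=2\|f\|^2-2\overline{f^2\cos j\nu t}$. The last average vanishes unless $j=\pm2n\ell$ with $n\ge1$. In that case, the power series of $J_1^2$ gives
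\begin{equation}
\overline{f^2\cos2n\theta}=-\sum_{p\ge n}(-1)^{p-n}t_p,\qquad t_p=\frac{(2p)!}{(p-1)!\,(p+1)!\,(p!)^2}\,\frac{1}{4^p}\binom{2p}{p-n}.
\end{equation}
The terms do not increase, because
\begin{equation}
\frac{t_{p+1}}{t_p}=\frac{(2p+1)^2}{p(p+2)[(p+1)^2-n^2]}\le\frac{2p+1}{p(p+2)}\le1.
\end{equation}
The alternating sum is therefore nonnegative, and $d^2\ge2\|f\|^2$. The first products in equation (\ref{bessel}) are $J_0J_1\simeq0.33673$, $J_1J_2\simeq0.05056$, and $J_2J_3\simeq0.00225$. They give $\|f\|^2\simeq0.2319$ and $d>0.68$. Since $|J_1'|\le1/2$, we also have $\|\dot z\|\le L_{\max}\nu\|f\|+\omega_r$, which was used in the example.

\subsection*{Photon counting}
Write $\zeta=\sum_n\zeta_ne^{in\nu t}$ on $[0,T]$. In the reference state, the counts are independent Poisson variables with means $\eta\mathcal{N}|\zeta_n|^2/2$. By equation (\ref{bessel}), the Fourier coefficients of $z$ at $n=L_p\pm\ell$ have modulus above $0.336$, and all the others have a combined norm below $0.072$. Passing from $z$ to $\zeta$ changes each of these numbers by at most $\delta$.

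The decision is correct if each of the two main counts exceeds the sum of all the other counts. For independent Poisson variables $X,Y$ with means $a>b>0$, one has $P(X\le Y)\le\langle u^{Y-X}\rangle=e^{-(\sqrt a-\sqrt b)^2}$, where $u=\sqrt{a/b}$. The case $b=0$ follows by continuity. Here $\sqrt a-\sqrt b\ge\sqrt{\eta\mathcal{N}/2}\,(0.26-2\delta)$, and adding the two cases proves equation (\ref{counting}).

\section{Bounded interactions of mean-field strength}\label{appE}
We use the counting method of Pickl \cite{Pickl}, and include the argument for completeness. By Appendix (\ref{appA}), it suffices to take $L_p=0$. Let $\varphi_H(t)$ solve the Hartree equation with the potential $\bar w=w*|\varphi_H|^2$, starting from the kicked uniform orbital. Let $P_j$ project atom $j$ onto $\varphi_H$, and put $Q_j=1-P_j$, $r=\langle Q_1\rangle$, and $w_0=\sup|w|$. Expectations refer to the unprobed many-body state $|\psi\rangle$, for which $r(0)=0$.

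Suppose that $n$ operators $C_j$ have norm at most $c$, and that $C_j$ commutes with $Q_k$ for each other index $k$ in the sum. Then
\begin{equation}
\Big\|\sum_jQ_jC_j\psi\Big\|^2\le c^2(n+n^2r),
\label{sum}
\end{equation}
because each cross term equals $\langle Q_jC_jQ_k\psi|Q_kC_kQ_j\psi\rangle$ and is at most $c^2r$ in modulus.

With $V=w(\phi_1-\phi_2)-\bar w(\phi_1)$, exchange symmetry gives $|\dot r|=2|{\rm Im}\langle P_1VQ_1\rangle|$. Inserting $P_2+Q_2$ on both sides produces four terms. The term containing $P_2VP_2$ vanishes, and $\langle P_1Q_2VQ_1P_2\rangle$ is real by exchange symmetry. The term $\langle P_1Q_2VQ_1Q_2\rangle$ is at most $2w_0r$ in modulus. The remaining term is
\begin{equation}
\langle P_1P_2VQ_1Q_2\rangle=\frac{1}{N-1}\Big\langle\sum_{j\ge2}Q_j\,w(\phi_1-\phi_j)P_1P_j\psi\Big|Q_1\psi\Big\rangle,
\end{equation}
and is at most $w_0[r+1/(N-1)]$ in modulus by the estimate (\ref{sum}). Thus $\dot r\le6w_0[r+1/(N-1)]$, and $Nr\le2e^{6w_0t}$.

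Let $f_H=\langle\varphi_H|e^{2i\ell\phi}|\varphi_H\rangle$ and $b=e^{2i\ell\phi}-f_H$. Since $PbP=0$, we may write $b=QbP+bQ$, where the operator norms of $QbP$ and $b$ are at most $1$ and $2$. Using the estimate (\ref{sum}) once more,
\begin{equation}
\|(\rho-Nf_H)\psi\|\le\sqrt{N+N^2r}+2N\sqrt r\le\sqrt N\big(1+3\sqrt2\,e^{3w_0t}\big).
\end{equation}
The square of the left side is the variance of $\rho$ plus $N^2|f-f_H|^2$. Hence $S=O(1)$ and $f-f_H=O(N^{-1/2})$ over the run. The envelope $f_H$ is real and has $\dot f_H(0)=\beta\omega_r$, as in Appendix (\ref{appA}), so its gap $d$ is positive and independent of $N$. Finally, equation (\ref{rhodot}) gives $|\dot f|\le\nu\langle p_1^2\rangle^{1/2}$, which is bounded uniformly in $N$ by energy conservation. The distortion (\ref{distortion}) can therefore be made small uniformly in $N$.

\section{Lower bound on the dose}\label{appF}
We exploit the freedom to transform unobserved loss channels, which also underlies bounds in noisy quantum metrology \cite{DCS,Zhou}. Purify the apparatus and all its baths. Set $X=U_0\mathcal{B}/(2\gamma_i)$, a Hermitian operator of norm at most $x_0=U_0N/(2\gamma_i)$. For $x_0\le1$, define the unitary
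\begin{equation}
\mathcal{V}=\sqrt{1-X^2}+iX,
\end{equation}
which acts on the atoms and on the OAM index.

Consider a comparison process with the same controls, but with the Bragg coupling removed and the loss operators $\sqrt{\gamma_i}\,\mathbf{a}_\sigma$ replaced by $\sqrt{\gamma_i}\,\mathcal{V}^\dagger\mathbf{a}_\sigma$. On tracing out the atoms, $\mathcal{V}$ cancels from its master equation by unitarity. Potentials conditioned on classical records also drop out. In this process the apparatus evolves as if the Bragg coupling were absent. Its dose is at most $\mathcal{Q}$, and its final guess has a distribution $p(n)$ that does not depend on $L_p$.

For two evolutions with Hamiltonians $H^{(0)},H^{(1)}$ and jump operators $L_k^{(0)},L_k^{(1)}$ coupled to the same vacuum baths, the overlap of the global states obeys \cite{Molmer}
\begin{equation}
\frac{d}{dt}\langle\Psi^{(0)}|\Psi^{(1)}\rangle=\langle\Psi^{(0)}|\frac{i}{\hbar}\big(H^{(0)}-H^{(1)}\big)+\sum_k\Big(L_k^{(0)\dagger}L_k^{(1)}-\frac12L_k^{(0)\dagger}L_k^{(0)}-\frac12L_k^{(1)\dagger}L_k^{(1)}\Big)|\Psi^{(1)}\rangle.
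\end{equation}
Let $(0)$ be the comparison process and $(1)$ the true one, for the same $L_p$. All common controls cancel, leaving
\begin{equation}
\frac{d}{dt}\langle\Psi^{(0)}|\Psi^{(1)}\rangle=\gamma_i\sum_\sigma\langle\Psi^{(0)}|\mathbf{a}_\sigma^\dagger(\mathcal{V}-1-iX)\mathbf{a}_\sigma|\Psi^{(1)}\rangle.
\end{equation}
The operator $\mathcal{V}-1-iX=\sqrt{1-X^2}-1$ has norm at most $x_0^2$. For $x_0>1$, we take $\mathcal{V}=1$ instead, and the norm is at most $x_0\le x_0^2$. In either case the derivative is bounded by $\gamma_ix_0^2\sqrt{\langle\hat n\rangle^{(0)}\langle\hat n\rangle^{(1)}}$. Integrating over time gives
\begin{equation}
\big\||\Psi^{(1)}\rangle-|\Psi^{(0)}\rangle\big\|^2\le2\gamma_ix_0^2\mathcal{Q}=\frac{U_0^2N^2\mathcal{Q}}{2\gamma_i}.
\end{equation}
At least one winding number has $p(L_p)\le1/M$. Applying the projector onto the correct guess for that value, we find $\sqrt{P_s}\le M^{-1/2}+U_0N\sqrt{\mathcal{Q}/2\gamma_i}$, which is the bound (\ref{converse}).

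\end{widetext}

\end{document}
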